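\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\begin{document}
\title{Optimal error bounds for the single-server queue\\ in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kingman's heavy-traffic theorem says that the steady-state waiting time $W$ in the GI/G/1 queue is approximately exponential with mean $\mu=\E[X^2]/(2|\E X|)$, where $X$ is a service time minus an interarrival time. Let $\ell=\E|X|^3/\E[X^2]$. We prove that, for every distribution and every load, the error is at most $\ell/\mu$ in the Kolmogorov distance and at most $\ell/2$ in the mean, with a corresponding bound for the Laplace transform. The constants in these three bounds are best possible. Assuming only a finite variance, we determine the Kolmogorov distance up to absolute constants. As a consequence, the Kingman-type theorems of Boon, Janssen and van Leeuwaarden hold without their logarithmic factors, under weaker assumptions, and in the whole range of nearly deterministic queues below the Gaussian regime.
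\end{abstract}

\section{Introduction and results}\label{sec1}

The waiting time in a single-server queue is the maximum of a random walk. Let $X$ be a random variable with $\E X=-a<0$ and $\E[X^2]<\infty$, let $X_1,X_2,\dots$ be independent copies of $X$, and let $W=\sup_{j\ge0}(X_1+\dots+X_j)$. Then
\[
W\stackrel{d}{=}(W+X)^+ ,
\]
and $W$ is the steady-state waiting time in the GI/G/1 queue when $X$ is a service time minus an interarrival time. Kingman \cite{King61} found that for small $a$ the law of $W$ is close to an exponential law. To measure how close, put
\[
\mu=\frac{\E[X^2]}{2a},\qquad \ell=\frac{\E|X|^3}{\E[X^2]},\qquad
\Delta(x)=P(W>x)-e^{-x/\mu},\qquad D=\sup_{x\ge0}|\Delta(x)|.
\]
The ratio $\ell/\mu$ plays the part of the Lyapunov ratio in the Berry--Esseen theorem. We determine the smallest $C$ for which $D\le C\ell/\mu$ always holds, and also the exact order of $D$, whether or not $\ell$ is finite.

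\subsection{Earlier error bounds}

Let $V,U\ge0$ be independent, with mean 1 and with variances satisfying $0<\sigma_V^2+\sigma_U^2<\infty$. Let $V_n$ and $U_n$ be independent averages of $n$ independent copies of $V$ and $U$, and for a load $\rho\in(0,1)$ let
\begin{equation}\label{model}
X=V_n-\frac1\rho\,U_n,\qquad \eps=(1-\rho)\sqrt n,\qquad
\gamma=\frac{{\rm Var}\,X}{2a}=\frac{(\sigma_V^2+\rho^{-2}\sigma_U^2)\rho}{2n(1-\rho)} .
\end{equation}
The case $n=1$ is the ordinary queue, and large $n$ gives the nearly deterministic queues of Sigman and Whitt \cite{SW}. Assuming that $V$ and $U$ have exponential moments, Boon, Janssen and van Leeuwaarden \cite[Theorems 1 and 2]{BJL} derived from Pollaczek's integral that
\begin{equation}\label{old}
\E[e^{-sW/\gamma}]=(1+s)^{-1}+O(\eps\log(1/\eps)),
\end{equation}
uniformly on bounded subsets of ${\rm Re}(s)\ge-1/4$, with the same error for all moments. They did so in two regimes: $n=1$ with $\rho\uparrow1$, and $n\to\infty$ with $1-\rho\asymp1/n$.

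For $n=1$, errors of order $1-\rho$ are known in several forms. Correction terms were found by Siegmund \cite{Sieg} and K\"ollerstr\"om \cite{Kol81}; see also the stochastic bounds in \cite{Kol76,Kol78}. Blanchet and Glynn \cite{BG} gave complete expansions under exponential moment and strong non-lattice conditions. The non-asymptotic bounds of Brown \cite{Brown} and of Gaunt and Walton \cite{GW} apply to the GI/G/1 queue, but they involve moments of a ladder height, which are not known in general. The bound of Braverman and Scully \cite{BS} for the workload involves the mean equilibrium idle period, which equals $\mu-\E W$ \cite{Mar}. They single out its estimation by low-order moments as the main difficulty.

The work closest to ours is that of Mogul'skii \cite{Mog}. For a walk with nonnegative drift he bounded the mean limiting overshoot by an absolute constant times $\ell$. Applied to $-X$, this bounds $\mu-\E W$ by a constant times $\ell$. As far as we know, neither the optimal constants nor the two-sided estimate below were known. The extremal problem for $\E W$ given only two moments, on which see \cite{vL}, is a different question.

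\subsection{Main results}

The first two theorems hold for an arbitrary $X$ as above. The drift need not be small, and lattice distributions are allowed.

\begin{thm}\label{thm1}
If $\E|X|^3<\infty$, then
\begin{align}
\sup_{x\ge0}\big|P(W>x)-e^{-x/\mu}\big|&\le\frac{\ell}{\mu},\label{kol}\\
0\le\mu-\E W&\le\frac\ell2,\label{mean}\\
\Big|\E[e^{-sW}]-\frac1{1+\mu s}\Big|&\le\frac{\ell|s|}{2}\cdot\frac{1+\mu|s|}{|1+\mu s|},\qquad{\rm Re}(s)\ge0.\label{lt}
\end{align}
None of the three right-hand sides can be multiplied by a constant smaller than $1$, even for {\rm D/G/1} queues. Moreover, the Wasserstein distance satisfies $\int_0^\infty|\Delta(x)|\,dx\le\ell$.
\end{thm}

The last factor in \eqref{lt} equals 1 for $s\ge0$ and never exceeds $\sqrt2$. We do not claim that the constant in the Wasserstein bound is optimal.

\begin{thm}\label{thm2}
Assume only that $\E[X^2]<\infty$, and let $L=\E[X^2\min\{1,|X|/\mu\}]/\E[X^2]$. Then
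\[
\frac{L}{24}\le\E[e^{-W/\mu}]-\frac12\le D\le8L .
\]
\end{thm}

Thus, for any sequence of queues with finite variances, $W/\mu$ converges to the standard exponential law if and only if the Lindeberg-type condition $L\to0$ holds, and $L$ is the exact rate. For two-sided estimates of this kind in the central limit theorem, see \cite{Hall}.

We then return to the queues \eqref{model}.

\begin{thm}\label{thm3}
Let $\E[V^3]+\E[U^3]<\infty$, and let $n\ge1$ and $\rho$ vary in any way such that $\eps\to0$. Then $D\asymp\eps$, and
\begin{equation}\label{new}
\E[e^{-sW/\gamma}]=(1+s)^{-1}+O(\eps)
\end{equation}
uniformly on bounded subsets of ${\rm Re}(s)\ge0$. At $s=1$ the error has exact order $\eps$. Furthermore:
\begin{itemize}
\item[\rm(a)] If $\E[e^{\delta V}]<\infty$ for some $\delta>0$, then \eqref{new} holds uniformly on bounded subsets of ${\rm Re}(s)\ge-\theta$, for each $\theta\in(0,1)$.
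\item[\rm(b)] If $\E[V^{k+1}]<\infty$ for an integer $k\ge1$, then $\E[(W/\gamma)^k]=k!+O(\eps)$.
\end{itemize}
Conversely, let $n=1$ and assume only finite variances. If $D=O(\eps)$, or if \eqref{new} holds at $s=1$, then $\E[V^3]+\E[U^3]<\infty$.
\end{thm}

This contains both cases of \eqref{old}, with the logarithm removed.

\subsection{Organization of the paper}

Section~\ref{sec2} collects consequences of the Wiener--Hopf factorization. Section~\ref{sec3} contains the main step, a pair of sharp inequalities for ladder heights. They rest on a lemma that is proved in Appendix~\ref{appA}. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}. Section~\ref{sec7} gives a numerical example, and Section~\ref{sec8} concludes.

\section{Preliminaries}\label{sec2}

If $X\le0$ almost surely, then $W=0$ and $D=1$. In that case $\ell\ge2\mu$ by the Cauchy--Schwarz inequality, and $\frac12\le L\le1$ because $\E[X^2;|X|\le\mu]\le\mu a=\frac12\E[X^2]$. All inequalities in Theorems~\ref{thm1} and \ref{thm2} follow at once. So we assume from now on that $p=P(W>0)\in(0,1)$.

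Write $\phi_Y(s)=\E[e^{-sY}]$. If $Y\ge0$ and $0<\E Y<\infty$, let $Y_e$ have the equilibrium density $P(Y>x)/\E Y$ on $(0,\infty)$, so that
\begin{equation}\label{eq}
1-\phi_Y(s)=s\,\E[Y]\,\phi_{Y_e}(s).
\end{equation}

Let $H>0$ be the first strict ascending ladder height of the walk, conditioned on its existence. Let $K\ge0$ be the modulus of the first weak descending ladder height, taken independent of $H$. We use the following standard facts \cite[Chapters VIII and X]{Asm}. The maximum $W$ is distributed as the sum of $N$ independent copies of $H$, where $N$ is independent of these and $P(N\ge j)=p^j$. Its mean is finite. Finally,
\begin{equation}\label{WH}
1-\phi_X(s)=(1-p\,\phi_H(s))(1-\phi_K(-s)),\qquad{\rm Re}(s)=0.
\end{equation}
In terms of probability laws, \eqref{WH} reads $P_X=pP_H+P_{-K}-pP_{H-K}$. Hence every bounded measurable $G\ge0$ that vanishes on $(-\infty,0]$ satisfies
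\begin{align}
\E G(H)-\E G(H-K)&=p^{-1}\E G(X)\ge0,\label{posH}\\
\E G(K)-p\,\E G(K-H)&=\E G(-X)\ge0.\label{posK}
\end{align}
For nondecreasing $G$, \eqref{posK} gives $(1-p)\E G(K)\le\E G(-X)$. So $\E[K^2]<\infty$ by monotone convergence. Also $\E K>0$, since $P(X<0)>0$.

Let $A=H_e$ and $B=K_e$ be independent of each other and of $W$, and put
\[
\nu=\E W=\frac{p\,\E H}{1-p},\qquad \eta=2\E A=\frac{\E[H^2]}{\E H},\qquad \kappa=2\E B=\frac{\E[K^2]}{\E K}.
\]
By \eqref{eq} we have $1-p\phi_H(s)=(1-p)(1+\nu s\phi_A(s))$, and so
\begin{equation}\label{phiW}
\phi_W(s)=\frac{1}{1+\nu s\,\phi_A(s)},\qquad W_e\stackrel d=W+A .
\end{equation}

Define a random variable $Z$ by
\begin{equation}\label{Z}
\E g(Z)=\frac1{\E[X^2]}\,\E\Big[X^2\int_0^1 2(1-u)\,g(uX)\,du\Big].
\end{equation}
For imaginary $s$, Taylor's formula gives $\phi_X(s)-1=as\,(1+\mu s\phi_Z(s))$. On the other hand, \eqref{WH} together with \eqref{eq} for $K$ and for $B$ gives
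\[
\phi_X(s)-1=(1-p)\E[K]\,s\,\Big(1+\frac\kappa2\,s\,\phi_{B_e}(-s)+\nu s\,\phi_A(s)\phi_B(-s)\Big).
\]
Dividing by $s$ and letting $s\to0$ shows that $a=(1-p)\E K$. Comparing the two expressions, we obtain for all measurable $g\ge0$
\begin{equation}\label{mix}
\mu\,\E g(Z)=\nu\,\E g(A-B)+\frac\kappa2\,\E g(-B_e).
\end{equation}
A related convolution equation is used in \cite{Kol81}. The choice $g=1$ gives Marshall's identity \cite{Mar},
\begin{equation}\label{marshall}
\mu=\nu+\kappa/2 .
\end{equation}

\section{Sharp inequalities for ladder heights}\label{sec3}

\begin{prop}\label{prop}
If $\E|X|^3<\infty$, then
\[
\nu\eta+\tfrac12\kappa^2\le\mu\ell\qquad\text{and}\qquad\kappa\le\ell .
\]
\end{prop}

The proof compares $3\E|A-B|$ with $\eta$ and $\kappa$. The comparison fails for general independent $H$ and $K$: for $H=1$ and $K=3/4$ one has $3\E|A-B|=15/16<\eta$. We must therefore use that $H$ and $K$ come from one random walk, and this information is contained in \eqref{posH} and \eqref{posK}. The next lemma supplies the test function. For $h,k\ge0$ let
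\[
q(h,k)=h^3+k^3-|h-k|^3-2hk^2 .
\]

\begin{lem}\label{lem}
Let $Y\ge0$ with $0<\E[Y^2]<\infty$, let $0<r\le1$, and let $b\ge\E[Y^2]/\E Y$. There is a bounded continuous $G\ge0$, vanishing on $(-\infty,0]$, such that
\begin{equation}\label{cert}
G(x)-r\,\E G(x-Y)\le r\,\E q(Y,x)+(1-r)\,x(x-b)^2,\qquad x\ge0 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop}]
We have $\E|Z|=\ell/3$ and $\frac\kappa2\E B_e=\E[K^3]/(6\E K)$. So \eqref{mix} with $g(x)=|x|$ gives
\begin{equation}\label{ell}
\mu\ell=3\nu\,\E|A-B|+\frac{\E[K^3]}{2\E K}.
\end{equation}
In particular $\eta$ and $\E[K^3]$ are finite. Since $6\int_0^h\!\int_0^k|x-y|\,dy\,dx=h^3+k^3-|h-k|^3$, we have
\begin{equation}\label{qq}
\frac{\E q(K,H)}{2\,\E H\,\E K}=3\E|A-B|-\eta,\qquad
\frac{\E q(H,K)}{2\,\E H\,\E K}=3\E|A-B|-\kappa .
\end{equation}

Apply Lemma~\ref{lem} with $Y=K$, $r=1$ and $b=\kappa$, and integrate \eqref{cert} against the law of $H$. By \eqref{posH} we get $\E q(K,H)\ge0$, that is,
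\begin{equation}\label{AB}
3\E|A-B|\ge\eta .
\end{equation}
Also $\E[K^3]\ge\kappa^2\E K$ by the Cauchy--Schwarz inequality. The first assertion now follows from \eqref{ell}.

If $\kappa<\eta$, the first assertion and \eqref{marshall} give $\mu\ell\ge\mu\kappa$. Suppose that $\kappa\ge\eta$. Since $\E[K(K-\kappa)^2]=\E[K^3]-\kappa^2\E K$, the identities \eqref{marshall}, \eqref{ell} and \eqref{qq} give
\[
\mu(\ell-\kappa)=\frac{p\,\E q(H,K)+(1-p)\,\E[K(K-\kappa)^2]}{2(1-p)\,\E K}.
\]
Apply Lemma~\ref{lem} with $Y=H$, $r=p$ and $b=\kappa$, and integrate against the law of $K$. By \eqref{posK} the numerator is nonnegative.
\end{proof}

\section{Kingman's approximation with optimal constants}\label{sec4}

We prove Theorem~\ref{thm1}. In this section and the next we rescale $X$ so that $\mu=1$, and hence $\nu=1-\kappa/2$.

\subsection{Bounds in terms of ladder heights}

This subsection uses only $\E[X^2]<\infty$. From \eqref{phiW},
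\begin{equation}\label{diff}
\phi_W(s)-\frac1{1+s}=\frac{s\,\phi_W(s)}{1+s}\Big(\frac\kappa2+\nu(1-\phi_A(s))\Big),\qquad{\rm Re}(s)\ge0.
\end{equation}
The left-hand side equals $-s\int_0^\infty e^{-sx}\Delta(x)\,dx$. Thus $\Delta$ has Laplace transform $\phi_W(s)(\nu\phi_A(s)-1)/(1+s)$. By uniqueness and right-continuity,
\begin{equation}\label{conv}
\Delta(x)=\E[f(x-W);\,W\le x],\qquad\text{where}\quad f(x)=\nu\,\E[e^{A-x};\,A\le x]-e^{-x}.
\end{equation}
Since $f(x)\le\nu\,\E[e^{-(x-A)^+}-e^{-x}]\le\nu\,\E\min\{1,A\}$, we obtain
\begin{equation}\label{up}
\Delta(x)\le\nu\,\E\min\{1,A\}.
\end{equation}

For the other direction we follow the renewal approach of Brown \cite{Brown}. Let $Y=\min\{H,c\}$ with $c>0$, where $c=\infty$ is allowed if $\eta<\infty$. Put $\nu_c=p\,\E Y/(1-p)\in(0,1)$ and $\eta_c=\E[Y^2]/\E Y$. Let $\tau$ be the number of independent copies of $Y$ needed for their sum to exceed $x\ge0$. Lorden's inequality \cite{Lor} states that $\E[Y]\,\E[\tau]\le x+\eta_c$. By Jensen's inequality and $\log p\ge-(1-p)/p$,
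\[
P(W>x)\ge\E[p^{\tau}]\ge p^{\E\tau}\ge e^{-(x+\eta_c)/\nu_c}.
\]
With $v=e^{-x/\nu_c}\in(0,1]$ we have $e^{-x}=v^{\nu_c}\le1-\nu_c+\nu_cv$. Therefore
\begin{equation}\label{low}
-\Delta(x)\le1-\nu_c+(\nu_c-e^{-\eta_c/\nu_c})v\le\max\{1-\nu_c,\;1-e^{-\eta_c/\nu_c}\}.
\end{equation}

\subsection{Proof of the inequalities}

Now let $\ell<\infty$. By Proposition~\ref{prop}, both $\kappa$ and $\nu\eta$ are at most $\ell$. Thus \eqref{mean} follows from \eqref{marshall}. The bound \eqref{lt} follows from \eqref{diff}, since $|\phi_W(s)|\le1$ and $|1-\phi_A(s)|\le|s|\eta/2$.

For \eqref{kol} we may assume that $\ell<1$. By \eqref{up}, $\Delta(x)\le\nu\eta/2\le\ell/2$. In \eqref{low} take $c=\infty$. We have $1-\nu=\kappa/2\le\ell/2$, and Proposition~\ref{prop} gives
\[
\frac\eta\nu\le\frac{\ell-\kappa^2/2}{(1-\kappa/2)^2}\le\frac{\ell}{1-\ell/2}=\sum_{j\ge1}\frac{\ell^j}{2^{j-1}}\le-\log(1-\ell).
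\]
The second inequality holds because $\kappa\le\ell$ and the derivative of its left-hand side in $\kappa$ is $(\ell-\kappa)/(1-\kappa/2)^3$. Hence $1-e^{-\eta/\nu}\le\ell$, and \eqref{kol} follows.

For the Wasserstein distance, \eqref{conv} gives $\int|\Delta|\le\int|f|=\kappa/2+2\int f^+$. The function $e^xf(x)$ is nondecreasing, so $\int f^+=\sup_{x\ge0}\int_x^\infty f$. With $v=e^{-x}$, convexity of the exponential gives $e^{-(x-A)^+}-e^{-x}\le A(1+v)/2$, and so
\[
\int_x^\infty f(y)\,dy=\nu\,\E[e^{-(x-A)^+}-e^{-x}]-\frac\kappa2v\le\frac{\nu\eta}{4}(1+v)-\frac\kappa2v .
\]
The right-hand side is largest at $v=0$ or $v=1$. Hence $\int|\Delta|\le\max\{(\kappa+\nu\eta)/2,\ \nu\eta-\kappa/2\}\le\ell$.

\subsection{Optimality}

Return to the original scale. In \eqref{model} take $n=1$ and $U=1$, and let $V=2/\rho$ with probability $\rho/2$ and $V=0$ otherwise. Then $X=\pm1/\rho$, and $P(\rho W\ge j)=(\rho/(2-\rho))^j$ for $j=0,1,\dots$. Thus
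\[
\ell=\frac1\rho,\qquad\mu=\frac1{2\rho(1-\rho)},\qquad\E W=\frac1{2(1-\rho)}=\mu-\frac\ell2,\qquad
|\Delta(0)|=\frac{1}{2-\rho}\cdot\frac\ell\mu .
\]
So the upper bound in \eqref{mean} is attained at every load. The ratio of the two sides of \eqref{lt} tends to 1 as $s\downarrow0$, and that of \eqref{kol} tends to 1 as $\rho\uparrow1$. This completes the proof of Theorem~\ref{thm1}.

\section{The exact rate under finite variance}\label{sec5}

We prove Theorem~\ref{thm2}, again with $\mu=1$. Put
\[
m=\E B=\kappa/2=1-\nu,\qquad I=\E\min\{1,A\},\qquad J=\E\min\{1,|A-B|\},\qquad J'=\E\min\{1,B_e\}.
\]
For $0\le u\le1$ we have $u\min\{1,|X|\}\le\min\{1,u|X|\}\le\min\{1,|X|\}$. So \eqref{Z} and \eqref{mix} give
\begin{equation}\label{LJ}
L/3\le\nu J+mJ'\le L .
\end{equation}

For the lower bound, note that $J\le I+m$ and $J'\le1$, so that $L/3\le\nu I+2m$. Take $s=1$ in \eqref{diff}, and use $\phi_W(1)\ge\frac12$ and $1-\phi_A(1)\ge I/2$. This gives
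\[
D\ge-\int_0^\infty e^{-x}\Delta(x)\,dx=\phi_W(1)-\frac12\ge\frac{2m+\nu I}{8}\ge\frac L{24}.
\]

For the upper bound, take $c=1$ in \eqref{low}. Then $1-\nu_1=m+\nu P(A>1)$ and $\nu_1\eta_1=2\nu\,\E[A;A\le1]$. A minimum of two numbers is at most any convex combination of them, so
\[
1-e^{-\eta_1/\nu_1}\le\min\Big\{\frac{\eta_1}{\nu_1},1\Big\}\le\nu_1^2\,\frac{\eta_1}{\nu_1}+(1-\nu_1^2)\le\nu_1\eta_1+2(1-\nu_1)=2(m+\nu I).
\]
Together with \eqref{up} and \eqref{low}, this shows that $D\le2(m+\nu I)$.

The densities of $A$ and $B$ are nonincreasing on $(0,\infty)$. Hence $P(|A-B|\le x)$ is at most $P(A\le2x)$ and at most $P(B\le2x)$. Integrating over $0\le x\le1$ gives $I\le\E\min\{2,A\}\le2J$ and $\E\min\{2,B\}\le2J$. Next, $\E(B-2)^+=mP(B_e>2)\le mJ'$, so $m\le2J+mJ'$. Finally, $J'\ge m/2$, because $B_e$ has density at most $1/m$ and $m\le1$. Therefore
\[
m=\nu m+m^2\le\nu(2J+mJ')+2mJ'\le2\nu J+3mJ' .
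\]
By \eqref{LJ}, $m+\nu I\le4\nu J+3mJ'\le4L$. So $D\le8L$, and Theorem~\ref{thm2} is proved.

\section{Classical and nearly deterministic queues}\label{sec6}

We prove Theorem~\ref{thm3}. Multiply $X$, $W$ and $\gamma$ by $\sqrt n$, so that now
\begin{equation}\label{resc}
X=\sqrt n\,(V_n-1)+\rho^{-1}\sqrt n\,(1-U_n)-\eps/\rho .
\end{equation}
As $\eps\to0$ we have $\rho\to1$, $\E[X^2]\asymp1$ and $\mu\asymp1/\eps$. Also $\gamma/\mu=1-a^2/\E[X^2]=1-O(\eps^2)$, and $\E W\le\mu$. It therefore suffices to prove all statements with $\mu$ in place of $\gamma$.

Rosenthal's inequality shows that $\E|\sqrt n(V_n-1)|^j$ is bounded in $n$ if $j\ge2$ and $\E[V^j]<\infty$, and likewise for $U$. So $\ell=O(1)$, and Theorem~\ref{thm1} gives \eqref{new} and $D=O(\eps)$. The event $\{|X|>\frac12\E[X^2]^{1/2}\}$ carries at least three quarters of $\E[X^2]$, so
\[
L\ge\tfrac34\min\{1,\E[X^2]^{1/2}/(2\mu)\}\asymp\eps .
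\]
The two lower bounds now follow from Theorem~\ref{thm2}.

For (a) and (b), note that $\kappa\le\ell=O(1)$ and $\nu/\mu=1-O(\eps)$. By Markov's inequality, $P(B\le\kappa)\ge\frac12$. Hence \eqref{mix} and \eqref{Z} give, for nondecreasing $g\ge0$,
\begin{equation}\label{transfer}
\frac{\nu}{2\mu}\,\E g(A-\kappa)\le\E g(Z)\le\frac{\E[X^2g(X^+)]}{\E[X^2]}.
\end{equation}
Since $U\ge0$, we have $\E[e^{-tU}]\le\exp(-t+\frac12t^2\E[U^2])$ for $t\ge0$, and so $\E[e^{t\sqrt n(1-U_n)}]\le\exp(\frac12t^2\E[U^2])$. The upper tail of the second term in \eqref{resc} is thus controlled without further assumptions.

Under the assumption of (b), it follows that $\E[(X^+)^{k+1}]=O(1)$. Then $\E[A^{k-1}]=O(1)$ by \eqref{transfer}. The relation $W_e\stackrel d=W+A$ in \eqref{phiW} gives
\[
\E[(W/\mu)^j]=j\,\frac\nu\mu\,\E[(W/\mu+A/\mu)^{j-1}],\qquad j=1,\dots,k.
\]
Induction on $j$ yields $\E[(W/\mu)^j]=j!+O(\eps)$.

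Under the assumption of (a), $\E[e^{\delta\sqrt n(V_n-1)/2}]=(1+O(1/n))^n=O(1)$. So $\E[e^{\delta X/2}]=O(1)$, and $\E[e^{\delta A/4}]=O(1)$ by \eqref{transfer}. Hence $\phi_A(s/\mu)=1+O(\eps)$ uniformly for bounded complex $s$. For small $\eps$ we then have $(\nu/\mu)\,\theta\,\phi_A(-\theta/\mu)<1$, which is the same as $p\,\phi_H(-\theta/\mu)<1$. The geometric series behind \eqref{phiW} therefore converges at $s/\mu$ whenever ${\rm Re}(s)\ge-\theta$, and for bounded such $s$
\[
\phi_W(s/\mu)=\frac1{1+(\nu/\mu)\,s\,\phi_A(s/\mu)}=\frac1{1+s+O(\eps)} .
\]
As $|1+s|\ge1-\theta$, this proves (a).

For the converse, either hypothesis gives $L=O(\eps)$ by Theorem~\ref{thm2}. This means that $\E[X^2\min\{\mu,|X|\}]=O(1)$, where $X=V-U/\rho$ and $\mu\to\infty$. By Fatou's lemma $\E|V-U|^3<\infty$. By independence, $V$ and $U$ both have a finite third moment. Theorem~\ref{thm3} is proved.

\section{A numerical example}\label{sec7}

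We take Example~4 of \cite{BJL}, with $n=1$. Here $U$ equals $3/4$ or $2$ with probabilities $4/5$ and $1/5$, and $V$ equals $1/2$ or $3/2$ with equal probabilities. The table compares the lower bound \eqref{mean} with the exact mean reported in \cite{BJL} and with Kingman's approximation $\gamma$. All three are scaled by $\alpha=1-\rho$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\alpha&\ell&\alpha(\mu-\ell/2)&\alpha\,\E W&\alpha\gamma\\
\hline
1/10&1.194&0.197&0.206&0.251\\
1/100&1.061&0.245&0.246&0.250\\
\hline
\end{array}
\]
In both rows the lower bound is closer to the exact value than Kingman's approximation is.

\section{Conclusions}\label{sec8}

The optimal constant in the Berry--Esseen bound $D\le C\ell/\mu$ for the single-server queue is $C=1$, and the optimal constant for the mean and the transform is $1/2$. Without third moments, the truncated moment $L$ gives the error up to absolute constants. For the queues \eqref{model} with finite third moments the exact rate is $(1-\rho)\sqrt n$. The best constant for the Wasserstein distance lies between $1/2$ and $1$ by Section~\ref{sec4}, and we have not determined it. We have also not considered the approximation by the Gaussian random walk, which \cite{BJL} develops for $(1-\rho)\sqrt n\asymp1$.

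\appendix

\section{Proof of Lemma~\ref{lem}}\label{appA}

The right-hand side of \eqref{cert} is homogeneous of degree 3 in $(Y,x,b)$. We may therefore assume that $\E[Y^2]=\E Y$, so that $b\ge1$. Let $T>0$ have the size-biased law $P(T\in dh)=hP(Y\in dh)/\E Y$. Then $\E T=1$. Put $\beta=(1-r)/(r\E Y)\ge0$ and
\[
Q(h,x)=\frac{q(h,x)}h=\begin{cases}(x-h)(x-2h),&0<h\le x,\\[1mm] x(h-x)(3h-2x)/h,&h>x.\end{cases}
\]
Since $q(0,x)=0$, division by $r\E Y$ turns \eqref{cert} into
\begin{equation}\label{A1}
\E\Big[\frac{G(x)-G(x-T)}{T}\Big]+\beta G(x)\le\E Q(T,x)+\beta x(x-b)^2 .
\end{equation}
The function $h\mapsto Q(h,x)$ is convex on each of its two pieces, and both one-sided derivatives at $h=x$ equal $x$. So it is convex, and
\begin{equation}\label{A2}
\E Q(T,x)\ge Q(1,x).
\end{equation}

Let
\[
t=b-1,\qquad\lambda=\frac\beta{1+\beta},\qquad\xi=\E(\tfrac12-T)^+,\qquad\omega(x)=1-\lambda(x-2t)^+ .
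\]
Define
\[
G(x)=(x-\xi)^+(1-x)\,\omega(x),\qquad0\le x\le1,
\]
and $G=0$ elsewhere. On $[0,1]$ the function $\omega$ is nonincreasing, with values in $[0,1]$. So $G$ is nonnegative, bounded and Lipschitz. We verify \eqref{A1} on three ranges of $x$.

\subsection*{The range $x\ge2$}

Here $G(x)=0$, so the left-hand side of \eqref{A1} is at most 0. The right-hand side is at least $Q(1,x)=(x-1)(x-2)\ge0$ by \eqref{A2}.

\subsection*{The range $0\le x\le1$}

Since $(1-x)\omega(x)$ is nonincreasing on $[0,1]$,
\[
\frac{G(x)-G(x-h)}h\le(1-x)\,\omega(x)\,M(h),\qquad M(h)=\min\{1,(x-\xi)^+/h\}.
\]
If $x\le\xi$, then $M=0$. If $x>\xi$, then
\[
M(h)=2hM(h)+(1-2h)M(h)\le2(x-\xi)+(1-2h)^+,
\]
and so $\E M(T)\le2x$. In both cases $\E M(T)\le\min\{1,2x\}\le x(3-2x)$. As $Q(1,x)=x(1-x)(3-2x)$, the first term in \eqref{A1} is at most $\omega(x)Q(1,x)$. By \eqref{A2},
\begin{equation}\label{A3}
\E Q(T,x)-\E\Big[\frac{G(x)-G(x-T)}T\Big]\ge(1-\omega(x))\,Q(1,x)\ge\lambda\,x(1-x)(x-2t)^+ .
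\end{equation}
Next, $G(x)\le x(1-x)\omega(x)$, while
\[
(x-b)^2=(1-x+t)^2\ge(1-x)(1-x+2t)\ge(1-x)\big(1-(x-2t)^+\big).
\]
Since $\beta(1-\lambda)=\lambda$, it follows that
\[
\beta\big(x(x-b)^2-G(x)\big)\ge-\lambda\,x(1-x)(x-2t)^+ .
\]
Adding this to \eqref{A3} gives \eqref{A1}.

\subsection*{The range $1<x<2$}

Again $G(x)=0$. Let $c=(x-1)(3-x)>0$ and
\[
R(h)=Q(h,x)+\frac{G(x-h)}h+c(h-1)+\beta(x-b)^2+\xi .
\]
We claim that
\begin{equation}\label{A4}
R(h)\ge\big((1-h)^+\big)^3,\qquad h>0.
\end{equation}
The right-hand side is at least $(\frac12-h)^+$, because $(1-h)^3\ge\frac12(1-2h)$ for $h\le\frac12$. So \eqref{A4} gives $\E R(T)\ge\xi$. Since $\E T=1$ and $x>1$, this implies \eqref{A1}. It remains to prove \eqref{A4}.

\medskip\noindent\emph{Case $h\ge x$.} Every term of $R(h)$ is nonnegative, and the right-hand side of \eqref{A4} is 0.

\medskip\noindent\emph{Case $h<x-1$.} Put $u=1-h\in(0,1)$ and $z=x-1-h>0$. Then $Q(h,x)=(1+z)(u+z)$ and $c=1-(u-z)^2$. Hence
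\[
R(h)\ge Q(h,x)-cu=u^3+z(1+u-2u^2)+z^2(1+u)\ge u^3 .
\]

\medskip\noindent\emph{Case $x-1\le h<x$.} Put $y=x-h\in(0,1]$ and $w=(1-y)/h\in[0,1]$. We have $y(y-2t)^+\le(y-t)^2$ and $y-t=(x-b)+(1-h)$. For real $u,v$, the inequality $\lambda(u+v)^2\le\beta u^2+v^2$ is equivalent to $(\beta u-v)^2\ge0$. Thus $y\,\omega(y)\ge y-\beta(x-b)^2-(1-h)^2$, and
\[
\frac{G(y)}h\ge w\big(y\,\omega(y)-\xi\big)\ge wy-w(1-h)^2-\beta(x-b)^2-\xi .
\]
Multiplying out gives $h\,(Q(h,x)+wy)=(x-h)(1-h)(1-x+2h)$, and then
\[
h\,\big(Q(h,x)+wy+c(h-1)\big)=(1-h)^2\big(2h-x(x-1)\big).
\]
Since $hw=h-x+1$, we conclude that
\[
R(h)\ge Q(h,x)+wy+c(h-1)-w(1-h)^2=(1-h)^2\Big(1-\frac{(x-1)^2}h\Big).
\]
Finally, $0<x-1\le\min\{1,h\}$ gives $(x-1)^2/h\le\min\{1,h\}$. So the last factor is at least $(1-h)^+$. This proves \eqref{A4}, and with it Lemma~\ref{lem}.\qed

\end{document}
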